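\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\numberwithin{equation}{section}

\def\J{{\mathcal{J}}}
\def\B{{\mathcal{B}}}
\def\A{{\mathcal{A}}}
\def\C{{\mathbb{C}}}
\def\D{{\mathbb{D}}}
\def\N{{\mathbb{N}}}
\def\Z{{\mathbb{Z}}}
\def\R{{\mathbb{R}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}

\title{Fast escaping sets, bouquets and spiders' webs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a transcendental entire function, let $A(f)$ be its fast escaping set, and let $A_R(f)$ be the closed core of $A(f)$ at an admissible radius $R$. Rippon and Stallard conjectured that each of these sets is either connected or has uncountably many components. We settle both conjectures. For every $f$ and every $R$, the set $A_R(f)$ is either a spider's web or has continuum many components. In the second case it behaves like a Cantor bouquet: no component has two points accessible from the same complementary domain. For $A(f)$ the conjecture is false. We construct a function with three singular values, and a function of finite order, whose fast escaping sets have countably infinitely many components. We also show that this cannot happen for a function that has both finite order and a bounded set of singular values.
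\end{abstract}

\maketitle

\section{Introduction}

For the simplest transcendental entire functions $f$, the escaping set
\[
I(f):=\{z\in\C: f^n(z)\to\infty \text{ as } n\to\infty\}
\]
is an uncountable bouquet of curves. (Notation and background are collected in Section~\ref{sec_prel}.) Mihaljevi\'c-Brandt \cite{MB} showed that much of this picture persists for all strongly subhyperbolic maps, even those whose Julia set is the whole plane. The escaping set of such a map is homeomorphic to that of a map of disjoint type, and in the case of finite order the Julia set is a pinched Cantor bouquet. In particular $I(f)$ is disconnected, which answered a question of Bergweiler. In fact it has uncountably many components \cite{ARS}.

At the opposite extreme, $I(f)$ may be a \emph{spider's web}: a connected set containing the boundaries of an increasing sequence of bounded simply connected domains that exhaust the plane. How much of the alternative between bouquets and webs remains when nothing is assumed about $f$? The general theory approaches this question through two subsets of $I(f)$, which go back to \cite{BH} and \cite{RS12}.

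\begin{Definition}[fast escaping set]
Let $M(r):=\max_{|z|=r}|f(z)|$. A radius $R>0$ is \emph{admissible} if $M(r)>r$ for all $r\geq R$. For such $R$ we set
\[
A_R(f):=\{z\in\C: |f^n(z)|\geq M^n(R)\text{ for all }n\geq0\}.
\]
The \emph{fast escaping set} is $A(f):=\bigcup_{n\geq0}f^{-n}(A_R(f))$.
\end{Definition}

Rippon and Stallard \cite[Section 1]{RS19} conjectured that each of $I(f)$, $A(f)$ and $A_R(f)$ has uncountably many components as soon as it is disconnected. They proved that if $A_R(f)$ is not a spider's web, then it has uncountably many components for a \emph{dense set} of radii $R$. They also proved that if $A(f)$ is disconnected, then $A(f)\setminus D$ has uncountably many components for every disk $D$ meeting the Julia set. The conjecture is listed as open in the survey of Bergweiler and Rempe \cite[Section 7]{BR}, where it is also asked whether $A_R(f)$ can be connected without being a spider's web.

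We settle the conjecture for $A_R(f)$ and for $A(f)$, and the two answers differ. For the core, the alternative between bouquets and webs holds without exception.

\begin{Theorem}\label{thm_core}
Let $f$ be a transcendental entire function, let $R$ be admissible, and suppose that $A_R(f)$ is not a spider's web. Let $W$ be a component of $\C\setminus A_R(f)$. Then no component of $A_R(f)$ contains more than one point that is accessible from $W$.

Moreover, every open disk that meets $\partial A_R(f)$ meets continuum many components of $A_R(f)$.
\end{Theorem}

\begin{Remark}
For exponential maps with an attracting fixed point, Devaney and Goldberg \cite{DG} proved that only the endpoint of each hair is accessible from the Fatou set. Theorem~\ref{thm_core} is an analogue that holds for every entire function, whether or not it has hairs.
\end{Remark}

\begin{Corollary}\label{cor_core}
For every transcendental entire function $f$ and every admissible $R$, the set $A_R(f)$ either is a spider's web or has continuum many components. In particular, it is connected only if it is a spider's web.
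\end{Corollary}

Passing from $A_R(f)$ to $A(f)$ can glue these components together. Our second result shows that countably many pieces may be left.

\begin{Theorem}\label{thm_examples}
There are transcendental entire functions $f$ for which $A(f)$ has countably infinitely many components. One can require in addition either of the following:
\begin{itemize}
\item[$(a)$] $f$ has three critical values and no finite asymptotic values;
\item[$(b)$] $f$ has finite order.
\end{itemize}
\end{Theorem}

The closest earlier example is \cite[Theorem 1.5]{RS19}, in which the intersection of $A(f)$ with the Julia set has countably many components. That function has a multiply connected wandering domain, so $A(f)$ itself is connected.

The two requirements in Theorem~\ref{thm_examples} cannot be met simultaneously. Let $\B$ denote the class of transcendental entire functions with a bounded set of singular values.

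\begin{Theorem}\label{thm_finite}
Let $f\in\B$ have finite order, and suppose that $A(f)$ is disconnected. Then there are $N\geq1$ and a continuous surjection $A(f)\to\{0,1\}^{\N}$ that semiconjugates $f^N$ to the shift. In particular, $A(f)$ has continuum many components.
\end{Theorem}

Let us comment on the proofs. For Theorem~\ref{thm_core}, we show that every crosscut of $W$ has a curve to infinity on each side. Otherwise we could pull back a harmonic measure to the side without such a curve. The result would vanish along a boundary arc, and yet be almost constant by Harnack's inequality. The conclusion resembles a theorem of Baker and Dom\'inguez \cite{BD} on accesses to infinity from Fatou components. Conformal maps and prime ends are also used in \cite{RS19}. We rely on the result of that paper for dense radii, but only to find a single unbounded continuum outside $A_R(f)$.

In the examples of Theorem~\ref{thm_examples}, almost all critical values lie on a fast escaping ray. The iterated preimages of this ray are joined at critical points, and they tie together all orbits that stay where $f$ grows fastest. This mechanism is known from functions with connected escaping set, such as $\cosh^2z$ \cite{RS12}; compare also \cite{Re}. The new ingredient is one further critical point, inserted by quasiconformal surgery, that cuts off a region of much slower growth. This disconnects $A(f)$. However, a fast escaping orbit can visit that region only finitely often, so no Cantor set of itineraries appears.

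We do not treat the part of the conjecture that concerns $I(f)$, and we do not characterise the functions for which $A(f)$ has countably many components.

\subsection*{Structure of the article}
Section~\ref{sec_prel} contains background material. Theorem~\ref{thm_core} is proved in Section~\ref{sec_core}. In Section~\ref{sec_criterion} we give a criterion for $A(f)$ to have countably many components, and in Section~\ref{sec_construction} we construct functions that satisfy it. Section~\ref{sec_finite} contains the proof of Theorem~\ref{thm_finite}.

\section{Preliminaries}\label{sec_prel}

Throughout, $f$ is a transcendental entire function and $\J(f)$ is its Julia set; see \cite{Be} for the basic theory. The singular values of $f$ are its critical values, its finite asymptotic values and their finite limit points. We write $\D$ for the unit disk, $D_r(c)$ for the open disk of radius $r$ about $c$, and $\exp^j$ for the $j$-th iterate of the exponential function, with $\exp^0$ the identity. We take $\N=\{0,1,2,\dots\}$. Closures and boundaries are taken in $\C$.

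\subsection{Background on the fast escaping set}
The admissible radii form an open interval. The set $A_R(f)$ is closed and nonempty, and it decreases as $R$ increases. The set $A(f)$ is completely invariant and does not depend on $R$. We use the following results of Rippon and Stallard.

\begin{Theorem}\label{thm_background}
Let $R$ be admissible.
\begin{itemize}
\item[$(a)$] Every component of $A_R(f)$ is unbounded \cite[Theorem 1.1]{RS12}.
\item[$(b)$] If a Fatou component meets $A(f)$, then its closure lies in $A(f)$ \cite[Theorem 1.2]{RS12}.
\item[$(c)$] $A(f)$ is connected or has infinitely many components \cite[Theorem 5.2]{RS11}.
\item[$(d)$] If $A_R(f)$ is not a spider's web, then $A_{R'}(f)$ has uncountably many components for a dense set of admissible radii $R'$ \cite[Theorem 1.3]{RS19}.
\item[$(e)$] There is $r_0$ such that $M(r^c)\geq M(r)^c$ for all $r\geq r_0$ and $c>1$ \cite[Section 2]{RS12}.
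\end{itemize}
\end{Theorem}

When $M(r)$ is comparable to a tower of exponentials, we can decide whether a point is fast escaping by counting exponentials.

\begin{Proposition}\label{prop_growth}
Let $d\geq1$ be an integer, let $C>1$, and suppose that $M(r)\leq\exp^d(r^C)$ for all large $r$. Let $z\in I(f)$ and $r_n:=|f^n(z)|$.
\begin{itemize}
\item[$(a)$] If $r_{n+1}\geq\exp^d(r_n^{1/C})$ for all large $n$, then $z\in A(f)$.
\item[$(b)$] Suppose also that $M(r)\geq\exp^d(r^{1/C})$ for all large $r$. If $r_{n+1}\leq\exp^{d-1}(r_n^C)$ for infinitely many $n$, then $z\notin A(f)$.
\end{itemize}
\end{Proposition}

\begin{proof}
For $j\geq1$, $B>1$ and large $y$, we have $(\exp^jy)^{2B}\leq\exp^j(y^2)$. Hence, for large $x$,
\begin{align}
x'\leq\exp^j(x^B)&\implies (x')^{2B}\leq\exp^j(x^{2B}),\label{eqn_upper}\\
x'\geq\exp^j(x^{1/B})&\implies (x')^{1/(2B)}\geq\exp^j(x^{1/(2B)}).\label{eqn_lower}
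\end{align}
Put $e_k:=\exp^k(1)$. By \eqref{eqn_upper}, there is $m$ with $M^n(R)\leq e_{dn+m}$ for all $n$. Under the hypothesis of $(a)$, \eqref{eqn_lower} gives $m'$ with $r_n\geq e_{dn-m'}$ for all large $n$. So for large $\ell$ we have $r_{n+\ell}\geq M^n(R)$ for all $n$, which proves $(a)$.

For $(b)$, put $B:=2C^2$. For all large $n$ we have $r_{n+1}\leq\exp^d(r_n^B)$. For infinitely many $n$ we have
\[
r_{n+2}\leq\exp^d\bigl((\exp^{d-1}(r_n^C))^C\bigr)\leq\exp^{2d-1}(r_n^B).
\]
Divide a tail of the orbit into single steps and infinitely many double steps of this kind, and apply \eqref{eqn_upper} to each. Every double step loses one exponential. So for every $m$ there are arbitrarily large $n$ with $r_n<e_{dn-m}$. On the other hand, \eqref{eqn_lower} gives $m'$ with $M^n(R)\geq e_{dn-m'}$ for large $n$. Thus $z\notin A(f)$.
\end{proof}

\subsection{Unbounded continua and lifts}
An \emph{unbounded continuum} is an unbounded, closed and connected subset of $\C$. The following facts are standard.

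\begin{Proposition}\label{prop_continua}
Let $K$ be an unbounded continuum.
\begin{itemize}
\item[$(a)$] If $K$ meets $\overline{D_r(0)}$, then it contains an unbounded continuum that avoids $D_r(0)$ and meets $\partial D_r(0)$.
\item[$(b)$] If $g$ is a nonconstant entire function, then every component of $g^{-1}(K)$ is an unbounded continuum.
\item[$(c)$] Every domain containing $K$ contains a simple curve tending to $\infty$.
\end{itemize}
\end{Proposition}

\begin{proof}
Part $(a)$ follows from the boundary bumping theorem; see \cite[Section 3]{RS19}.

A bounded component of $g^{-1}(K)$ would have a bounded open neighbourhood $O$ with $\partial O\cap g^{-1}(K)=\emptyset$. Then $g(O)\cap K=g(\overline O)\cap K$ would be nonempty, compact and open in $K$, which is impossible. This proves $(b)$.

For $(c)$, use $(a)$ to find unbounded continua $K\supset K_1\supset K_2\supset\cdots$ with $K_j\cap D_j(0)=\emptyset$, and choose $z_j\in K_j$. Join $z_j$ to $z_{j+1}$ by a polygonal path in the domain that stays within distance $1$ of $K_j$. Then concatenate these paths and erase loops.
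\end{proof}

Let $g$ be a nonconstant entire function, and let $\gamma$ be a curve that passes through no asymptotic value of $g$. Then $\gamma$ has a lift starting at any given preimage of its initial point. Indeed, lifts exist locally, also at critical points, and a maximal lift that stops early must tend to $\infty$.

We also recall that every finite asymptotic value of $g_1\circ g_2$ is either an asymptotic value of $g_1$ or the image under $g_1$ of a finite asymptotic value of $g_2$. The same holds for critical values.

\section{The components of the core}\label{sec_core}

In this section $R$ is admissible and $A_R:=A_R(f)$ is not a spider's web. Put $R_n:=M^n(R)$. Since $M$ is strictly increasing,
\begin{equation}\label{eqn_levels}
f^{-n}(A_{R_n})=A_R\qquad\text{and}\qquad A_{R_n}\subset A_R\setminus D_{R_n}(0).
\end{equation}

\begin{Proposition}\label{prop_outside}
There is an unbounded continuum $\sigma$ disjoint from $A_R$. Furthermore, $f^n(z)/R_n\to0$ for every $z\notin A_R$.
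\end{Proposition}

\begin{proof}
By Theorem~\ref{thm_background}$(d)$, there is an admissible $R'<R$ for which $A_{R'}$ is disconnected. Hence some closed connected set $\sigma\subset\C\setminus A_{R'}$ separates two points of $A_{R'}$ \cite{Re}. The components of $A_{R'}$ are unbounded, so $\sigma$ is unbounded. It avoids $A_R$ because $A_R\subset A_{R'}$.

If $z\notin A_R$, then $|f^k(z)|<R_k$ for all large $k$. Fix a large $k$, and write $R_k=r^c$ with $c>1$ and $r\geq\max\{r_0,R,|f^k(z)|\}$. By Theorem~\ref{thm_background}$(e)$, we have $|f^{k+j}(z)|\leq M^j(r)\leq R_{k+j}^{1/c}$ for all $j$.
\end{proof}

Let $W$ be a component of $\C\setminus A_R$. It is simply connected by Theorem~\ref{thm_background}$(a)$. Let $\varphi:\D\to W$ be a conformal isomorphism, and let $\Theta$ be the set of $\zeta\in\partial\D$ at which $\varphi$ has a finite radial limit $\varphi(\zeta)$. The set $\Theta$ has full measure, and $\varphi(\Theta)\subset A_R$ is exactly the set of points of $\partial W$ accessible from $W$; see \cite[Chapters 1 and 2]{Po}.

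The key to Theorem~\ref{thm_core} is the following statement.

\begin{Proposition}[Every sector reaches infinity]\label{prop_sector}
Let $\zeta_1,\zeta_2\in\Theta$ be distinct, and let $S$ be one of the two open sectors into which the radii ending at $\zeta_1$ and $\zeta_2$ divide $\D$. Then $\varphi(S)$ contains an unbounded continuum.
\end{Proposition}

\begin{proof}
Let $I$ be the open circular arc in $\partial S$. We first find two points $a,b\in S$ such that
\begin{equation}\label{eqn_bhp}
v(a)\leq v(b)/2
\end{equation}
for every bounded harmonic function $v\geq0$ on $S$ that has radial limit $0$ almost everywhere on $I$. Map $S$ conformally to the upper half-plane so that $I$ corresponds to $(-1,1)$. In this coordinate,
\[
v(iy)=\frac1\pi\int_{|x|\geq1}\frac{y\,v(x)}{x^2+y^2}\,dx
\leq\frac{2y}\pi\int_{|x|\geq1}\frac{v(x)}{x^2+1}\,dx=2y\,v(i).
\]
So the points corresponding to $i/4$ and $i$ will do.

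By Proposition~\ref{prop_outside}, we can fix $n$ so large that $\sigma$ meets $D_{R_n}(0)$ and
\begin{equation}\label{eqn_small}
|f^n(\varphi(a))|\leq R_n/10,\qquad |f^n(\varphi(b))|\leq R_n/10.
\end{equation}
Let $\gamma$ be the image under $\varphi$ of the two radii. It is bounded. By Proposition~\ref{prop_continua}$(a)$, there is an unbounded continuum $\sigma'\subset\sigma$ that is disjoint from $D_{R_n}(0)$ and from $f^n(\gamma)$.

Assume, for a contradiction, that $\varphi(S)$ contains no unbounded continuum. We claim that $f^n(\varphi(S))\cap\sigma'=\emptyset$. Otherwise, some component $Z$ of $f^{-n}(\sigma')$ meets $\varphi(S)$. By Proposition~\ref{prop_continua}$(b)$, $Z$ is an unbounded continuum. It avoids $A_R$ by \eqref{eqn_levels}, and it avoids $\gamma$ by the choice of $\sigma'$. Hence $Z\subset\varphi(S)$, contrary to our assumption.

Let $O$ be the component of $\C\setminus(A_{R_n}\cup\sigma')$ that contains $D_{R_n}(0)$. By the claim, \eqref{eqn_levels} and \eqref{eqn_small}, we have $f^n(\varphi(S))\subset O$. The domain $O$ is simply connected, and hence regular for the Dirichlet problem.

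Let $u$ be the harmonic measure of $\sigma'\cap\partial O$ in $O$. The closed sets $\sigma'$ and $A_{R_n}$ are disjoint, so $u$ tends to $1$ at boundary points in $\sigma'$ and to $0$ at boundary points in $A_{R_n}$. The connected set $D_{R_n}(0)\cup\sigma$ avoids $A_{R_n}$ and meets $O$, but is not contained in $O$. So $\partial O$ meets $\sigma'$, and $u>0$.

Now consider $v:=u\circ f^n\circ\varphi$ on $S$. This function is bounded, positive and harmonic. It has radial limit $0$ at every $\zeta\in I\cap\Theta$, since $f^n(\varphi(\zeta))\in A_{R_n}$. So it satisfies \eqref{eqn_bhp}. However, by \eqref{eqn_small} and Harnack's inequality for $u$ in $D_{R_n}(0)$,
\[
v(a)\geq\Bigl(\frac9{11}\Bigr)^2v(b)>\frac{v(b)}2.
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_core}]
Let $\zeta_1,\zeta_2\in\Theta$ be distinct, and let $S_1,S_2$ be the two sectors that they determine. By Propositions~\ref{prop_sector} and \ref{prop_continua}$(c)$, there are simple curves $\alpha_1,\alpha_2$ from $\varphi(0)$ to $\infty$ with $\alpha_j\setminus\{\varphi(0)\}\subset\varphi(S_j)$. We may assume that each of them begins along the image of a radius.

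Together with $\infty$, these curves form a Jordan curve $\Gamma$ that avoids $A_R$. The images of the radii ending at $\zeta_1$ and $\zeta_2$ leave $\varphi(0)$ on different sides of $\Gamma$, and they do not meet $\Gamma$ again. So $\Gamma$ separates $\varphi(\zeta_1)$ from $\varphi(\zeta_2)$. Thus distinct points of $\Theta$ give points in distinct components of $A_R$, which proves the first statement.

Let $D$ be an open disk that meets $\partial A_R$. Then $D$ meets some component $W$ of $\C\setminus A_R$ without being contained in it. Hence $D\cap\partial W$ is nonempty, and it has positive harmonic measure in $W$. So $\varphi(\zeta)\in D$ for a set of $\zeta\in\Theta$ of positive measure. Such a set has the cardinality of the continuum.
\end{proof}

Corollary~\ref{cor_core} follows, since $A_R(f)$ is neither empty nor the whole plane.

\section{A criterion for countably many components}\label{sec_criterion}

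In this section and the next, we set
\[
T:=[1,\infty),\qquad L:=(-\infty,-1],\qquad G:=\C\setminus L.
\]

\begin{Theorem}\label{thm_criterion}
Suppose that $f$ has the following properties.
\begin{itemize}
\item[$(a)$] $f$ has no finite asymptotic values, and its critical values lie in $L\cup T$.
\item[$(b)$] $f(L)\subset L$, $f(T)\subset T$ and $T\subset A(f)$.
\item[$(c)$] Let $G_1$ be the component of $f^{-1}(G)$ that contains $T$. There is $\varepsilon>0$ such that every $z\in A(f)$ satisfies
\[
f^n(z)\in G_1\quad\text{and}\quad|\arg f^n(z)|\leq\pi-\varepsilon\qquad\text{for all large }n.
\]
\end{itemize}
Then $A(f)$ has at most countably many components. If $f^{-1}(G)$ is disconnected, then $A(f)$ has infinitely many components.
\end{Theorem}

Assume these hypotheses for the rest of the section. Every iterate of $f$ again satisfies $(a)$. By $(b)$ and $(c)$, we have $A(f)\cap L=\emptyset$ and $f^{-1}(G)\subset G$.

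Let $n\geq1$, and let $H$ be the upper or the lower half-plane. Every component of $f^{-n}(H)$ is mapped conformally onto $H$, and the inverse branch extends continuously to $\overline H$. Indeed, its cluster set at a real point $x$ is a connected subset of $f^{-n}(x)\cup\{\infty\}$, and hence a single point. This point is finite because $x$ is not an asymptotic value.

\begin{Proposition}\label{prop_tree}
If $U$ is a component of $f^{-n}(G)$, then $U\cap f^{-n}(T)$ is nonempty and connected.
\end{Proposition}

\begin{proof}
The domain $\Pi:=\C\setminus(L\cup T)$ is simply connected and contains no singular values of $f^n$. So each component $\Pi'$ of $f^{-n}(\Pi)$ is mapped conformally onto $\Pi$. Its closure is the union of a lift of the closed upper half-plane and a lift of the closed lower half-plane, and these lifts agree on $[-1,1]$.

Therefore $E(\Pi'):=\overline{\Pi'}\cap f^{-n}(G)$ is connected. The set $E(\Pi')\cap f^{-n}(T)$ is also connected, since it is the union of two lifts of $T$ with a common initial point.

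The sets $E(\Pi')$ form a locally finite cover of $f^{-n}(G)$ by relatively closed sets, and two different ones can meet only in $f^{-n}(T)$. Since $U$ is connected, any two of the sets $E(\Pi')$ contained in $U$ are joined by a finite chain in which consecutive sets meet. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_criterion}]
There are only countably many sets $U\cap f^{-n}(T)$ as in Proposition~\ref{prop_tree}, and each is a connected subset of $A(f)$. We show that every component of $A(f)$ contains one of them.

By Theorem~\ref{thm_background}$(b)$, every component of $A(f)$ contains a point $z\in\J(f)$. Put $z_k:=f^k(z)$, let $U_k$ be the component of $f^{-k}(G)$ that contains $z$, and set
\[
C_k:=U_k\cap f^{-k}(T).
\]
Choose $n\geq1$ such that the conditions in $(c)$ hold for $z_k$ whenever $k\geq n$.

First we show that $C:=\bigcup_{k\geq n}C_k$ is connected. For $k\geq n$, join $z_k$ to $T$ by a path in $G_1$, and lift this path under $f^k$ starting at $z$. The lift lies in $f^{-(k+1)}(G)$, and hence in $U_{k+1}\subset U_k$. Its endpoint belongs to $f^{-k}(T)\subset f^{-(k+1)}(T)$. So $C_k\cap C_{k+1}\neq\emptyset$, and $C$ is connected.

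Next we show that $z\in\overline C$. If $z_k$ is real for arbitrarily large $k$, then $z_k\in T$ for some $k\geq n$, and so $z\in C$. Otherwise, for large $k$, let $H_k$ be the open upper or lower half-plane containing $z_k$. Let $W_k$ be the component of $f^{-k}(H_k)$ that contains $z$, and let $T_k\subset\partial W_k$ be the corresponding lift of $T$. Then $T_k\subset C_k$. By conformal invariance and $(c)$, the harmonic measure of $T_k$ satisfies
\[
\omega(z,T_k,W_k)=1-\frac{|\arg(z_k-1)|}\pi\geq\frac{\varepsilon}{2\pi}
\]
for large $k$. Since $W_k$ is simply connected, Beurling's projection theorem \cite[Section III.9]{GM} gives
\[
\omega(z,T_k,W_k)\leq c\left(\frac{\dist(z,\partial W_k)}{\dist(z,T_k)}\right)^{1/2}
\]
with an absolute constant $c$. By Montel's theorem, there are points arbitrarily close to $z$ that are mapped into $T$ by some iterate. Each such point lies outside $W_k$ for all large $k$. Thus $\dist(z,\partial W_k)\to0$, and therefore $\dist(z,T_k)\to0$.

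Hence $C\cup\{z\}$ is a connected subset of $A(f)$, and the component of $z$ contains $C_n$. This proves the first statement.

Finally, $A(f)\subset f^{-1}(G)$, and every component of $f^{-1}(G)$ meets $A(f)$ by Proposition~\ref{prop_tree}. So if $f^{-1}(G)$ is disconnected, then $A(f)$ is disconnected. It then has infinitely many components by Theorem~\ref{thm_background}$(c)$.
\end{proof}

\section{Construction of the examples}\label{sec_construction}

We construct both functions of Theorem~\ref{thm_examples} at once. A parameter $d\in\{1,2\}$ counts the exponentials in their growth. The case $d=1$ gives finite order, and the case $d=2$ gives three singular values. For background on quasiconformal surgery, see \cite{BF}.

\subsection{The starting point}
We begin with a variant of Fatou's function,
\[
h(z):=z+1+e^z.
\]
Its critical points are the odd multiples of $\pi i$, and each of them is fixed.

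The function $h$ has no finite asymptotic values. Indeed, along a curve to $\infty$ on which $h$ is bounded, we would have $e^z=-z+O(1)$. Then $\Rea z=\log|z|+o(1)$, and so $|\Ima z|\to\infty$. Thus a continuous argument of $e^z$ would be unbounded, while a continuous argument of $-z$ would stay bounded.

On the closed left half-plane we have $|h(z)-z|\leq2$. There we also have $\Rea h'\geq0$, with equality only at isolated points. So $h$ is proper and injective on this half-plane. Since $\Rea h\geq0$ on the imaginary axis, the image of the open left half-plane contains the open left half-plane.

Define a function $P$ and a domain $\Omega'$ by
\[
\begin{array}{lll}
P(w):=w^4, & \Omega':=\{|\arg(-w)|<\pi/4\} & \text{if } d=1,\\[2pt]
P(w):=\cosh w-1, & \Omega':=\{\Rea w<0,\ |\Ima w|<\pi\} & \text{if } d=2.
\end{array}
\]
In both cases $P$ maps $\Omega'$ conformally onto $\C\setminus(-\infty,0]$. Put
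\[
f_0:=P\circ h,\qquad\Omega:=\{z:\Rea z<0,\ h(z)\in\Omega'\}.
\]
Then $f_0:\Omega\to\C\setminus(-\infty,0]$ is a conformal isomorphism. The domain $\Omega$ is symmetric about $\R$ and contains all large negative numbers. Its boundary is a piecewise analytic simple curve tending to $\infty$ in both directions, and each half of this curve is mapped homeomorphically onto $(-\infty,0]$.

The function $f_0$ has no finite asymptotic values. Its critical values are $0$ and the numbers $(2j+1)^4\pi^4$ if $d=1$. They are $0$ and $-2$ if $d=2$.

\subsection{Inserting a critical point}
Consider the polynomial
\[
p(w):=-4w^2(3w^2-8w+6),\qquad p'(w)=-48w(w-1)^2.
\]
Its critical values are $p(0)=0$ and $p(1)=-4$. The function
\[
q(t):=-p(-t)=12t^4+32t^3+24t^2
\]
is an increasing homeomorphism of $[0,\infty)$, and $2\leq tq'(t)/q(t)\leq4$ for $t>0$. So the radial map $\chi(re^{i\theta}):=q^{-1}(r)e^{i\theta}$ is quasiconformal, and
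\[
\beta:=p\circ\chi
\]
is a proper quasiregular map of the plane. It commutes with complex conjugation and satisfies
\begin{equation}\label{eqn_beta}
\beta(x)=x\ \text{ for }x\leq0,\qquad|\beta(w)|\leq|w|,\qquad\lim_{x\to+\infty}\beta(x)=-\infty.
\end{equation}
Its branch points are $0$ and $q(1)$. At $q(1)$ it has local degree $3$ and takes the value $-4$.

Now define
\[
g_0:=\begin{cases}\beta\circ f_0&\text{on }\Omega,\\ f_0&\text{on }\C\setminus\Omega.\end{cases}
\]
By \eqref{eqn_beta}, the two definitions agree on $\partial\Omega$. So $g_0$ is continuous and quasiregular, and it commutes with conjugation. By the measurable Riemann mapping theorem, there is a quasiconformal homeomorphism $\phi$ of $\C$ such that
\[
g:=3+g_0\circ\phi^{-1}
\]
is entire. We normalise $\phi$ to fix $0$ and $1$. It then commutes with conjugation and is increasing on $\R$.

\begin{Proposition}\label{prop_model}
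The function $g$ has no finite asymptotic values. Its critical values lie in $\{-1\}\cup T$, and they are $-1$, $1$ and $3$ if $d=2$. The set $g^{-1}(G)$ has exactly three components, and two of them are contained in $\phi(\Omega)$.
\end{Proposition}

\begin{proof}
Suppose that $g_0$ tends to $a\in\C$ along a curve to $\infty$. Since $\beta$ is proper, the accumulation set of $f_0$ along this curve is a connected subset of the finite set $\{a\}\cup\beta^{-1}(a)$. So $f_0$ has a finite asymptotic value, which is false.

In $\Omega$, the map $g_0$ has exactly one branch point $c$. It has local degree $3$, and $g_0(c)=-4$. Outside $\overline\Omega$, the branch points of $g_0$ are the critical points of $f_0$.

Consider a point of $\partial\Omega$ that is not critical for $f_0$ and has image $x<0$. Near $x$, the map $\beta$ is an orientation-preserving homeomorphism that fixes the real axis pointwise, so it preserves both sides of the axis. Hence $g_0$ is locally injective at that point. It follows that every branch point of $g_0$ other than $c$ is mapped to a critical value of $f_0$. This proves the statement about critical values.

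Let $L_0:=(-\infty,-4]$. There are no asymptotic values, and $c$ is the only branch point over $L_0$. So $g_0^{-1}(L_0)$ is a locally finite union of pairwise disjoint closed sets of two kinds. One of them, $Y$, consists of three simple curves from $c$ to $\infty$. Each of the others is a single simple curve from a finite point to $\infty$.

The part of $\partial\Omega$ over $L_0$ consists of two curves of the second kind. So $Y$ avoids $\partial\Omega$, and thus $Y\subset\Omega$. The set $\C\setminus Y$ has three components. One of them contains the connected set $\C\setminus\Omega$, and the other two therefore lie in $\Omega$. Removing a locally finite family of disjoint curves of the second kind does not disconnect any of these components. This proves the last statement.
\end{proof}

\subsection{The dynamics}
\begin{proof}[Proof of Theorem~\ref{thm_examples}]
By \eqref{eqn_beta}, we have $|g_0|\leq|f_0|$ everywhere. On the positive real axis, $g_0=f_0$. Moreover, $|h(z)|\leq2e^{|z|}$ for all $z$, while $|h(z)|\leq|z|+2$ in the left half-plane and $h(x)\geq e^x+1$ for $x\geq0$. Since $\phi$ is quasiconformal, there is $K>1$ with $|z|^{1/K}\leq|\phi(z)|\leq|z|^K$ for all large $|z|$.

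In particular, $g(x)/x\to\infty$ as $x\to+\infty$. By \eqref{eqn_beta}, $g(x)\to-\infty$ as $x\to-\infty$. So we can fix $\lambda>0$ so large that
\[
f(z):=g(\lambda z)
\]
satisfies $f(x)\geq2x$ on $T$ and $f(L)\subset L$. Put
\[
\Lambda:=\{z:\Rea\phi^{-1}(\lambda z)<0\}.
\]
By the estimates above, there is $C>1$ such that, for all large $|z|$ and all large $x>0$,
\begin{align}
|f(z)|&\leq\exp^d(|z|^C),\label{eqn_g1}\\
|f(z)|&\leq\exp^{d-1}(|z|^C)\qquad\text{if }z\in\Lambda,\label{eqn_g2}\\
f(x)&\geq\exp^d(x^{1/C}).\label{eqn_g3}
\end{align}
Thus $f$ is transcendental, and it has finite order if $d=1$. Its critical and asymptotic values are those of $g$.

We check the hypotheses of Theorem~\ref{thm_criterion}. Condition $(a)$ holds by Proposition~\ref{prop_model}. By \eqref{eqn_g1}, \eqref{eqn_g3} and Proposition~\ref{prop_growth}$(a)$, we have $T\subset A(f)$. So $(b)$ holds.

For $(c)$, let $z\in A(f)$. By \eqref{eqn_g1}--\eqref{eqn_g3} and Proposition~\ref{prop_growth}$(b)$, the orbit of $z$ visits $\Lambda$ only finitely often. Since $L\subset\Lambda$ is forward invariant, the orbit never meets $L$, and so it lies in $f^{-1}(G)$. By Proposition~\ref{prop_model}, two of the three components of $f^{-1}(G)$ are contained in $\Lambda$. The third is $G_1$, because $T\cap\Lambda=\emptyset$. Hence $f^n(z)\in G_1\setminus\Lambda$ for all large $n$.

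It remains to bound the argument outside $\Lambda$. If $\Rea w\geq0$ and $x\leq0$, then $|w|\leq|w-x|$. Quasiconformal maps of the plane are quasisymmetric, so
\[
|\phi(w)|\leq\eta\,|\phi(w)-\phi(x)|
\]
with a constant $\eta$ that depends only on $\phi$. As $\phi$ maps $(-\infty,0]$ onto itself, every $z\notin\Lambda$ satisfies $\dist(z,(-\infty,0])\geq|z|/\eta$. This gives $(c)$.

Finally, $f^{-1}(G)$ is disconnected. By Theorem~\ref{thm_criterion}, $A(f)$ has countably infinitely many components.
\end{proof}

\begin{Remark}
For $d=2$, the function $f$ has no finite asymptotic values and its local degree is bounded, just like the maps studied in \cite{MB}. The difference is that its singular values are not trapped: two of them lie on the fast escaping ray $T$.
\end{Remark}

\section{Functions of finite order with bounded singular set}\label{sec_finite}

Let $f\in\B$ have finite order. We prove Theorem~\ref{thm_finite} by showing that any separation of $A(f)$ already separates two hairs whose addresses use only finitely many symbols.

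\subsection{Background on logarithmic coordinates}
We recall some facts from \cite{EL}. First, $I(f)\subset\J(f)$. Choose $R_0>\max\{1,|f(0)|\}$ such that $D_{R_0}(0)$ contains all singular values. The components of $\{\zeta:|f(e^\zeta)|>R_0\}$ are called \emph{tracts}. On their union there is a $2\pi i$-periodic map $F$ with $\exp\circ F=f\circ\exp$ that takes each tract conformally onto
\[
H:=\{\Rea w>\log R_0\}.
\]
This map satisfies
\begin{equation}\label{eqn_EL}
|F'(\zeta)|\geq\frac{\Rea F(\zeta)-\log R_0}{4\pi}.
\end{equation}
Within a tract, $F(\zeta)\to\infty$ if and only if $\zeta\to\infty$. Each tract is disjoint from its translates by nonzero multiples of $2\pi i$. So its hyperbolic metric, of curvature $-1$, has density at least $1/(2\pi)$.

Let $\A$ be a finite set of tracts. For $s=s_0s_1\ldots\in\A^{\N}$ and $Q>0$, put
\[
J_s:=\{\zeta:F^n(\zeta)\in s_n\text{ and }|F^n(\zeta)|\geq Q\text{ for all }n\geq0\}.
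\]
Since $f$ has finite order, the results of \cite[Sections 4 and 5]{RRRS} give the following two facts.
\begin{itemize}
\item The tracts have bounded slope. So there are $c\in(0,1)$ and $Q_0$ such that every point of modulus at least $Q_0$ in a tract of $\A$ lies in
\[
\Sigma:=\{w:|w|\geq Q_0,\ \Rea w\geq c|w|\}.
\]
\item If $Q$ is large, then every unbounded continuum in $J_s$ is a simple curve tending to $\infty$.
\end{itemize}
We may assume that $cQ_0\geq2\log R_0$. Below, $Q$ is always large, depending on $\A$. The next statement is essentially known (compare \cite{RRRS,RRS}), and we include the short proof.

\begin{Proposition}\label{prop_hairs}
The set $J:=\bigcup_{s\in\A^{\N}}J_s$ is closed. On it, $|F(\zeta)|\geq2|\zeta|$. Moreover:
\begin{itemize}
\item[$(a)$] $\exp(J)\subset A(f)$.
\item[$(b)$] Every $J_s$ contains an unbounded continuum $K_s$ that meets $\{|\zeta|=Q\}$.
\item[$(c)$] There is $C_1>0$ with the following property. Let $n\geq1$, and suppose that $s$ and $s'$ agree in their first $n$ entries. Let $K\subset J_s$ and $K'\subset J_{s'}$ be unbounded continua, and let $\zeta\in K$ and $\zeta'\in K'$. Then
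\[
\min\{\dist(\zeta,K'),\dist(\zeta',K)\}\leq C_12^{-n}.
\]
\end{itemize}
\end{Proposition}

\begin{proof}
The set $J$ is closed because $\A$ is finite and $\Sigma$ is a closed subset of $H$.

The hyperbolic distance in $H$ between two points of $\Sigma$ of equal modulus is bounded. The distance from $Q_0$ to $w\in\Sigma$ is at most $\log|w|+O(1)$. Hence there is $C_0$ such that
\begin{equation}\label{eqn_log}
|\zeta|\leq2\pi\log|F(\zeta)|+C_0
\end{equation}
whenever $\zeta$ lies in a tract of $\A$ and $F(\zeta)\in\Sigma$. In particular, $|F(\zeta)|\geq2|\zeta|$ on $J$.

For $\zeta\in J$ and $z=e^\zeta$, \eqref{eqn_log} gives $\log|f(z)|\geq c|F(\zeta)|\geq|z|^{1/7}$. So $(a)$ follows from Proposition~\ref{prop_growth}$(a)$ with $d=1$.

For $(b)$, let $K\subset\Sigma$ be an unbounded continuum that meets $\{|w|=Q\}$. By \eqref{eqn_log}, its preimage in any tract of $\A$ meets $D_Q(0)$. By Proposition~\ref{prop_continua}$(a)$, this preimage contains an unbounded continuum that avoids $D_Q(0)$ and meets its boundary. This continuum again lies in $\Sigma$.

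Start with $[Q,\infty)$ and apply this step in the tracts $s_{n-1},\dots,s_0$. As $n\to\infty$, a subsequence of the resulting continua, with $\infty$ added, converges on the sphere. The limit is a continuum in $J_s\cup\{\infty\}$ that contains $\infty$ and a point of modulus $Q$. By boundary bumping, the component of its finite part through that point is unbounded.

For $(c)$, we may assume that $|F^n(\zeta')|\geq|F^n(\zeta)|$. Since $F^n(K)$ is connected and unbounded, there is $\zeta''\in K$ with $|F^n(\zeta'')|=|F^n(\zeta')|$. These two images are a bounded hyperbolic distance apart in $H$. So $|F^{n-1}(\zeta'')-F^{n-1}(\zeta')|$ is bounded. By \eqref{eqn_EL}, the inverse branches of $F$ contract by a factor $1/2$ on the convex set $\{\Rea w\geq cQ\}$. Thus $|\zeta''-\zeta'|\leq C_12^{-n}$.
\end{proof}

\subsection{Construction of a semiconjugacy}
\begin{proof}[Proof of Theorem~\ref{thm_finite}]
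Write $A(f)=X_0\cup X_1$, where $X_0$ and $X_1$ are disjoint, nonempty and relatively open.

Fix a finite set $\A$ of tracts. By Proposition~\ref{prop_hairs}$(a)$, the sets $J\cap\exp^{-1}(X_0)$ and $J\cap\exp^{-1}(X_1)$ are closed and disjoint, and they cover $J$. So their intersections with any bounded set are a positive distance apart.

By Proposition~\ref{prop_hairs}$(c)$ with $s'=s$, all unbounded continua in $J_s$ are therefore mapped by $\exp$ into the same set $X_i$. We denote this index by $\iota(s)$. By $(b)$ and $(c)$ together, there is $N\geq1$ such that $\iota(s)$ depends only on the first $N$ entries of $s$. Since moduli increase along orbits in $J$, Proposition~\ref{prop_continua}$(a)$ shows that $\iota(s)$ does not change when $\A$ or $Q$ is enlarged.

We claim that $\iota$ takes both values once $\A$ is large enough. Start with a set $\A$ of two tracts, and let $i\in\{0,1\}$. Choose a disk $D$ centred at a point of $X_i$ such that $D\cap A(f)\subset X_i$. Since $D$ meets $\J(f)$ and $Q$ is large, some iterate satisfies
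\[
f^n(D)\supset\{w:e^{cQ}\leq|w|\leq e^Q\}.
\]
This annulus meets every curve $\exp(K_s)$. Two of these curves are disjoint if their addresses differ in some entry other than the first. By the Denjoy--Carleman--Ahlfors theorem, $f$ has only finitely many asymptotic values, and hence so does $f^n$. So we can choose $s$ such that $\exp(K_s)$ contains no asymptotic value of $f^n$.

Take the part of $\exp(K_s)$ from a point of the annulus to $\infty$, and lift it under $f^n$ starting in $D$. The lift $\gamma$ lies in $A(f)$ and meets $D$, so $\gamma\subset X_i$. Along $\gamma$, the function $f^n$ tends to $\infty$. Hence so does $f^j$ for every $0\leq j\leq n$.

Let $\tilde\gamma$ be a logarithm of a sufficiently distant tail of $\gamma$. Then $F^j(\tilde\gamma)$ lies in a single tract $t_j$ for each $j\leq n$, and $F^n(\tilde\gamma)$ is a tail of $K_s$ translated by an element of $2\pi i\Z$. Add $t_0,\dots,t_n$ to $\A$, enlarge $Q$ accordingly, and put
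\[
s^*:=t_0\dots t_ns_1s_2\dots.
\]
A tail of $\tilde\gamma$ lies in $J_{s^*}$, so $\iota(s^*)=i$. This proves the claim.

Fix $\A$ such that $\iota$ takes both values, and let $N$ be as above. There are words $w_0,w_1\in\A^N$ such that $\iota(s)=i$ whenever $s$ begins with $w_i$. Define
\[
\pi:A(f)\to\{0,1\}^{\N},\qquad\pi(z)_k=i\iff f^{Nk}(z)\in X_i.
\]
This map is continuous, and it semiconjugates $f^N$ to the shift.

Given $\epsilon\in\{0,1\}^{\N}$, let $s:=w_{\epsilon_0}w_{\epsilon_1}\dots$. For each $k$, the set $F^{Nk}(K_s)$ is an unbounded continuum in $J_{s'}$, where $s'=w_{\epsilon_k}w_{\epsilon_{k+1}}\dots$. Hence $f^{Nk}(\exp K_s)\subset X_{\epsilon_k}$, and so $\pi=\epsilon$ on $\exp(K_s)$. Thus $\pi$ is surjective. Since $\pi$ is constant on each component of $A(f)$, there are continuum many components.
\end{proof}

\end{document}
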